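\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Biorthogonal ensembles of derivative type via Hermite interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Claeys and Zhang that biorthogonal ensembles of derivative type have a correlation kernel given by a double contour integral. One of the two integrals is Hermite's formula for an interpolating polynomial, and the other is a Fourier inversion. Biorthogonality then reduces to the fact that interpolation reproduces polynomials. The same argument gives the partition function, and it covers coinciding parameters without a limiting procedure.
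\end{abstract}

\maketitle

\section{Introduction}

A {\em biorthogonal ensemble} \cite{Borodin} is a measure of total mass one on $\R^N$ whose density is a product of two determinants,
\begin{equation}\label{BE}
p(x_1,\ldots,x_N)=\frac1{Z_N}\det[f_j(x_k)]_{j,k=1}^N\det[g_j(x_k)]_{j,k=1}^N .
\end{equation}
We allow $p$ to be complex-valued. A function $K_N$ is a {\em correlation kernel} of the ensemble if, for $n=1,\ldots,N$,
\begin{equation}\label{corr}
\frac{N!}{(N-n)!}\int_{\R^{N-n}}p(x_1,\ldots,x_N)\,\dv x_{n+1}\cdots\dv x_N=\det[K_N(x_m,x_k)]_{m,k=1}^n .
\end{equation}
The standard way to produce one is to find biorthogonal bases for the spans of the $f_j$ and of the $g_j$. In several random matrix models this leads to a double contour integral, which is well suited to saddle point analysis. Examples are the Gaussian and Laguerre ensembles with external source \cite{BBP,BH,Johansson} and products of Ginibre matrices \cite{KZ}.

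Claeys and Zhang \cite{CZ} placed such formulas in a common framework. Write $D=-\partial_x$ and $\Delta(a)=\det[a_k^{j-1}]_{j,k=1}^N$. Given a weight $w$ and distinct parameters $a_1,\ldots,a_N$, their {\em biorthogonal ensemble of derivative type} has density
\begin{equation}\label{BEDT}
\frac1{Z_N(a_1,\ldots,a_N)}\frac{\det[e^{a_jx_k}]_{j,k=1}^N}{\Delta(a)}\det[D^{j-1}w(x_k)]_{j,k=1}^N .
\end{equation}
Its counterpart for $a_1=\cdots=a_N=0$ is the {\em polynomial ensemble of additive derivative type}, or P\'olya ensemble \cite{Kieburg,KR}, with density
\begin{equation}\label{PE}
\frac1{Z_N}\Delta(x)\det[D^{j-1}w(x_k)]_{j,k=1}^N .
\end{equation}
In both cases the constant is fixed by requiring total mass one.

The main theorem of \cite{CZ} gives a double contour integral for the kernel of these ensembles. Once the function spaces are set up, the proof there has three separate stages. The partition function is computed with Andr\'eief's identity. For distinct $a_j$, a biorthogonal system obtained from residues is taken from Cafasso and Claeys \cite[Proposition 2.1]{CC}, and its span is identified. Coinciding $a_j$ are then reached by a limit, using a confluent Vandermonde determinant and dominated convergence.

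We will replace these three stages by {\bf one interpolation argument}. Let $W$ be the two-sided Laplace transform of $w$, and let $H_y$ be the polynomial of degree less than $N$ that interpolates $z\mapsto e^{yz}/W(z)$ at $a_1,\ldots,a_N$, counted with multiplicity. We will see that the double contour integral is simply
\begin{equation}\label{key}
K_N(x,y)=H_y(-\partial_x)\,w(x),
\end{equation}
and that the coefficients of $H_y$ are biorthogonal to $w,Dw,\ldots,D^{N-1}w$ themselves.

The ingredients have a history. The contour integral for an interpolating polynomial is due to Hermite \cite{Hermite}; see also \cite{deBoor}. The closest precedent for our argument is Kieburg's treatment of \eqref{PE} in \cite[Section III]{Kieburg}. In that case $H_y$ is a Taylor polynomial, and we recover his biorthogonal system and kernel. For distinct $a_j$, writing $H_y$ in Lagrange form gives back the system of \cite{CC,CZ}. Lagrange polynomials also enter the kernels of non-colliding diffusions \cite{Katori,CNV}. A different route, which builds a triangular biorthogonal system and sums it in closed form, is used in \cite{KZ}, and recently by Wang and Wolfs \cite{WW} for a derivative structure of second order. Our contribution is to prove the full theorem directly from \eqref{key}, with no change of basis among the derivatives of $w$ and no summation.

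\section{Statement of results}

\subsection{The double contour integral}

Fix $N\in\mathbb N$ and $c_-<0<c_+$, and let $\mathcal S=\{z\in\mathbb C:c_-<\Re z<c_+\}$. We use the function spaces of \cite{CZ}.
\begin{itemize}
\item $\mathcal U$ consists of the complex-valued $w\in W^{N-1,1}(\R)$ such that $e^{cx}w^{(k)}(x)$ is bounded on $\R$ for every $c\in(c_-,c_+)$ and $k=0,\ldots,N-1$.
\smallskip
\item $\mathcal V$ consists of the analytic functions $W$ on $\mathcal S$ such that $z^{N-1}W(z)$ tends to $0$ at both ends of each line $c+i\R\subset\mathcal S$, and such that, for $p=2$ and $p=\infty$,
\begin{equation}\label{Lp}
\sup_{c\in J}\|z^{N-1}W(z)\|_{L^p(c+i\R)}<\infty\qquad\text{for every compact }J\subset(c_-,c_+).
\end{equation}
\end{itemize}
The two spaces are linked by the transforms
\begin{equation}\label{Ww}
W(z)=\int_\R e^{xz}w(x)\,\dv x,\qquad w(x)=\int_{i\R}\frac{\dv v}{2\pi i}\,W(v)e^{-xv}.
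\end{equation}

Let $a_1,\ldots,a_N\in\mathcal S$, not necessarily distinct, be such that $W(a_j)\neq0$ for all $j$. Put $P(z)=\prod_{j=1}^N(z-a_j)$ and define
\begin{equation}\label{kernel}
K_N(x,y)=\oint_\Sigma\frac{\dv u}{2\pi i}\int_{c+i\R}\frac{\dv v}{2\pi i}\,\frac{W(v)P(v)}{W(u)P(u)}\,\frac{e^{-xv+yu}}{v-u}.
\end{equation}
Here $\Sigma$ is any positively oriented simple closed contour in $\mathcal S$ that surrounds all the $a_j$ and has no zero of $W$ on it or inside it. Such contours exist because the zeros of $W$ are isolated. The line $c+i\R$ is any vertical line in $\mathcal S$ disjoint from $\Sigma$, and hence lying outside $\Sigma$.

\begin{theorem}[{Claeys and Zhang \cite[Theorem 1]{CZ}}]\label{thm}
\leavevmode
\begin{enumerate}
\item Let $w\in\mathcal U$ and define $W$ by \eqref{Ww}. Then $W\in\mathcal V$. If $a_1,\ldots,a_N\in\mathcal S$ are distinct and $W(a_j)\ne0$ for all $j$, then \eqref{BEDT} is a well-defined ensemble with correlation kernel \eqref{kernel}, and
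\begin{equation}\label{ZN}
Z_N(a_1,\ldots,a_N)=N!\prod_{j=1}^NW(a_j).
\end{equation}
\item Let $W\in\mathcal V$ satisfy \eqref{Lp} also for $p=1$, and define $w$ by \eqref{Ww}. Then $w\in\mathcal U$. For all $a_1,\ldots,a_N\in\mathcal S$ with $W(a_j)\neq0$, the integral \eqref{kernel} converges absolutely. The density $\frac1{N!}\det[K_N(x_m,x_k)]_{m,k=1}^N$ equals \eqref{BEDT} if the $a_j$ are distinct, and equals \eqref{PE} if they are all zero.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:conv}
In part (1), the integral \eqref{kernel} need not converge absolutely (see Example \ref{ex:LUE}), so its meaning must be specified. Integrals over $c+i\R$ are Fourier integrals: we take the limit as $R\to\infty$ of the integral over $|\Im v|\le R$, in $L^2(\R,e^{2cx}\dv x)$ as a function of $x$. This is the ordinary integral whenever the convergence is absolute. Uniformly for $u\in\Sigma$ and $v\in c+i\R$, we have
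\begin{equation}\label{vbound}
\left|\frac{W(v)P(v)}{v-u}\right|\le C(1+|v|)^{N-1}|W(v)|,
\end{equation}
and the right-hand side is square integrable. By Plancherel's theorem, the limit may therefore be taken before or after the $u$-integration.
\end{remark}

\begin{remark}
The proof gives slightly more than is stated: coinciding parameters need only $w\in\mathcal U$, without the $L^1$ bound. See Section \ref{sec:confluent}.
\end{remark}

\begin{example}
Let $w(x)=e^{-x^2/2}/\sqrt{2\pi}$ and $a_1=\cdots=a_N=0$. Then $e^{yz}/W(z)=e^{yz-z^2/2}$ is the generating function of the monic Hermite polynomials $\mathrm{He}_j$, and $D^jw=\mathrm{He}_j\,w$. Thus \eqref{key} is the familiar kernel $w(x)\sum_{j=0}^{N-1}\mathrm{He}_j(x)\mathrm{He}_j(y)/j!$ of the Gaussian Unitary Ensemble.
\end{example}

\begin{example}\label{ex:LUE}
The Laguerre weight $w(x)=x^{N-1}e^{-x}\mathbf 1_{x>0}$ lies in $\mathcal U$ for $c_+\le1$, and $W(z)=(N-1)!\,(1-z)^{-N}$. The integrand of \eqref{kernel} is then of exact order $1/|v|$. Moreover $PW$ does not decay at infinity, so the standing assumption of \cite{CC} is not satisfied. The proof below covers this case with no extra work.
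\end{example}

\subsection{Outline}

Section \ref{sec:spaces} collects the facts about the transforms \eqref{Ww}, and Section \ref{sec:hermite} recalls Hermite's formula. The core of the proof is Section \ref{sec:kernel}. Sections \ref{sec:partition} and \ref{sec:confluent} identify the resulting measure, and Section \ref{sec:proof} concludes. For completeness, Appendix \ref{app} proves the standard passage from biorthogonality to \eqref{corr}. The scaling limits studied in \cite{CZ} are not considered here.

\section{Derivative structure and interpolation}

\subsection{The function spaces}\label{sec:spaces}

This subsection is routine Fourier analysis, along the same lines as \cite[Section 3.1]{CZ}.

\begin{proposition}\label{prop:spaces}
\leavevmode
\begin{enumerate}
\item[(a)] If $w\in\mathcal U$, then $W\in\mathcal V$. For $k=0,\ldots,N-1$, $z\in\mathcal S$ and $c\in(c_-,c_+)$,
\begin{align}
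\int_\R e^{xz}D^kw(x)\,\dv x&=z^kW(z),\label{L}\\
\int_{c+i\R}\frac{\dv v}{2\pi i}\,v^kW(v)e^{-xv}&=D^kw(x).\label{I}
\end{align}
\item[(b)] If $W\in\mathcal V$ satisfies \eqref{Lp} for $p=1$, then the second formula in \eqref{Ww} defines a function $w\in\mathcal U$ for which the first formula holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $c_-<\alpha-\delta<\alpha\le\beta<\beta+\delta<c_+$. The definition of $\mathcal U$, used with $c=\beta+\delta$ for $x\ge0$ and with $c=\alpha-\delta$ for $x<0$, gives
\begin{equation}\label{decay}
|e^{xz}D^kw(x)|\le Ce^{-\delta|x|},\qquad x\in\R,\quad\alpha\le\Re z\le\beta .
\end{equation}
Hence $W$ is analytic, and integration by parts gives \eqref{L}. By \eqref{L}, the function $t\mapsto(c+it)^kW(c+it)$ is the Fourier transform of $e^{cx}D^kw(x)$, whose $L^1$ and $L^2$ norms are bounded for $c\in[\alpha,\beta]$. The $L^1$ bound gives \eqref{Lp} for $p=\infty$ and, by the Riemann--Lebesgue lemma, the decay along lines. Plancherel's theorem gives \eqref{Lp} for $p=2$, and also \eqref{I}.

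(b) Since $W$ is bounded on compact subsets of $\mathcal S$, the hypotheses on $z^{N-1}W$ also hold for $z^kW$ with $0\le k\le N-1$. By Cauchy's theorem on tall rectangles, the line $i\R$ in \eqref{Ww} can be moved to any $c+i\R\subset\mathcal S$; the horizontal sides contribute $o(1)$ by bounded convergence. Differentiating under the integral gives \eqref{I}, and so
\[
|e^{cx}D^kw(x)|\le\frac1{2\pi}\|v^kW(v)\|_{L^1(c+i\R)}.
\]
Taking a small $c$ of each sign shows that $D^kw\in L^1(\R)$. Thus $w\in\mathcal U$. Finally, $e^{cx}w(x)$ is integrable by \eqref{decay}, and it is the inverse Fourier transform of the continuous integrable function $t\mapsto W(c+it)$. Fourier inversion gives the first formula in \eqref{Ww}.
\end{proof}

Until Section \ref{sec:proof}, we assume only that $w\in\mathcal U$ and that $a_1,\ldots,a_N\in\mathcal S$ are not zeros of $W$.

\subsection{Hermite's formula}\label{sec:hermite}

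For $h$ analytic on and inside $\Sigma$, set
\begin{equation}\label{hermite}
\mathcal I[h](v)=\oint_\Sigma\frac{\dv u}{2\pi i}\,\frac{h(u)}{P(u)}\,\frac{P(v)-P(u)}{v-u}.
\end{equation}
This is a polynomial in $v$ of degree less than $N$, because the last fraction is one. Splitting that fraction in two and applying Cauchy's formula, we get
\begin{equation}\label{split}
\mathcal I[h](v)=P(v)\oint_\Sigma\frac{\dv u}{2\pi i}\,\frac{h(u)}{P(u)(v-u)}+
\begin{cases}h(v),&v\text{ inside }\Sigma,\\ 0,&v\text{ outside }\Sigma.\end{cases}
\end{equation}
By the first case, $\mathcal I[h]-h$ vanishes at $a_1,\ldots,a_N$, counted with multiplicity. A polynomial of degree less than $N$ with $N$ zeros is zero. Therefore $\mathcal I[h]$ is the unique interpolant of $h$ of degree less than $N$, and $\mathcal I[h]=h$ when $h$ is itself such a polynomial.

\subsection{Correlation kernel}\label{sec:kernel}

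Define continuous functions $\phi_1,\ldots,\phi_N$ as the coefficients of the interpolant of $e^{yz}/W(z)$:
\begin{equation}\label{H}
H_y(v):=\mathcal I\left[\frac{e^{yz}}{W(z)}\right](v)=\sum_{j=1}^N\phi_j(y)\,v^{j-1}.
\end{equation}

\begin{proposition}\label{prop:kernel}
The kernel \eqref{kernel} is given by
\begin{equation}\label{sum}
K_N(x,y)=\sum_{j=1}^N\phi_j(y)\,D^{j-1}w(x),
\end{equation}
and, with absolutely convergent integrals,
\begin{equation}\label{bio}
\int_\R\phi_j(y)\,D^{k-1}w(y)\,\dv y=\delta_{jk},\qquad j,k=1,\ldots,N.
\end{equation}
\end{proposition}

\begin{proof}
Restrict \eqref{kernel} to $|\Im v|\le R$ and integrate over $u$ first. Since $v$ is outside $\Sigma$, the second case of \eqref{split} turns the double integral into
\[
\int_{c-iR}^{c+iR}\frac{\dv v}{2\pi i}\,H_y(v)\,W(v)e^{-xv}.
\]
Letting $R\to\infty$ and using \eqref{I} for each power of $v$ gives \eqref{sum}.

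Next, multiply \eqref{H} by $D^{k-1}w(y)$ and integrate over $y$. By \eqref{decay} and the compactness of $\Sigma$, the $y$-integral converges absolutely and can be moved inside the contour integral \eqref{hermite}. By \eqref{L}, the factor $W$ cancels:
\[
\int_\R H_y(v)\,D^{k-1}w(y)\,\dv y=\mathcal I\left[\frac{z^{k-1}W(z)}{W(z)}\right](v)=v^{k-1}.
\]
Comparing coefficients of $v^{j-1}$ gives \eqref{bio}.
\end{proof}

Formula \eqref{sum} is \eqref{key}. It shows that $K_N$ does not depend on $\Sigma$ or $c$. The limit in $R$ affects only the $N$ functions of $x$ in \eqref{sum}, so $K_N(x,\cdot)$ is defined for almost every $x$, and so is the diagonal value $K_N(x,x)$.

By Proposition \ref{prop:kernel} and the standard identity \eqref{standard}, the function
\begin{equation}\label{p}
p(x_1,\ldots,x_N):=\frac1{N!}\det[\phi_j(x_k)]_{j,k=1}^N\det[D^{j-1}w(x_k)]_{j,k=1}^N
\end{equation}
is integrable, has total mass one, and has correlation kernel $K_N$. It remains to compute the first determinant.

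\subsection{Partition function}\label{sec:partition}

Suppose that the $a_j$ are distinct. The interpolation conditions for $H_{x_k}$ read
\[
\sum_{j=1}^Na_m^{j-1}\phi_j(x_k)=\frac{e^{a_mx_k}}{W(a_m)},\qquad m,k=1,\ldots,N.
\]
Taking determinants, we find
\begin{equation}\label{distinct}
\frac{\det[e^{a_jx_k}]_{j,k=1}^N}{\Delta(a)}=\det[\phi_j(x_k)]_{j,k=1}^N\prod_{j=1}^NW(a_j).
\end{equation}
The unnormalized density in \eqref{BEDT} is therefore $N!\prod_jW(a_j)$ times $p$. Since $p$ has mass one, this proves \eqref{ZN} and shows that \eqref{BEDT} equals $p$.

\begin{remark}
Formula \eqref{ZN} remains true if some $W(a_m)$ is zero. After expanding both determinants in \eqref{BEDT} and integrating, every term contains a factor \eqref{L} with $z=a_m$, so both sides vanish.
\end{remark}

\subsection{Coinciding parameters}\label{sec:confluent}

If $a_1=\cdots=a_N=0$, then $H_y$ is the Taylor polynomial of $e^{yz}/W(z)$ at $0$. Hence $\phi_j$ is a polynomial of degree $j-1$ with leading coefficient $1/((j-1)!\,W(0))$, and
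\[
\det[\phi_j(x_k)]_{j,k=1}^N=\frac{\Delta(x)}{W(0)^N\prod_{j=0}^{N-1}j!}.
\]
Thus $p$ equals \eqref{PE}, with $Z_N=W(0)^N\prod_{j=1}^Nj!$.

\begin{remark}
Mixed multiplicities are not part of Theorem \ref{thm}, but they are no harder. Suppose the $a_j$ take the distinct values $b_m$ with multiplicities $N_m$. The interpolation conditions are an invertible linear system expressing the functions $\partial_z^r(e^{yz}/W(z))|_{z=b_m}$, $0\le r<N_m$, in terms of the $\phi_j$. By the Leibniz rule, the $\phi_j$ therefore span the same space as the functions $y^re^{b_my}$. So $p$ is the ensemble \eqref{BEDT} with these functions in place of the exponentials.
\end{remark}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proof}

In part (1), Proposition \ref{prop:spaces}(a) gives $W\in\mathcal V$. Section \ref{sec:partition} gives \eqref{ZN} and identifies \eqref{BEDT} with $p$, which has correlation kernel $K_N$.

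In part (2), Proposition \ref{prop:spaces}(b) shows that $w\in\mathcal U$ and that its transform is the given $W$, so all of the above applies. The right-hand side of \eqref{vbound} is now integrable, so \eqref{kernel} converges absolutely. The case $n=N$ of \eqref{corr} gives $\frac1{N!}\det[K_N(x_m,x_k)]_{m,k=1}^N=p$. By Sections \ref{sec:partition} and \ref{sec:confluent}, this is \eqref{BEDT} for distinct $a_j$ and \eqref{PE} for $a_1=\cdots=a_N=0$. \qed

\appendix

\section{From biorthogonality to correlation functions}\label{app}

The following identity is classical \cite{Borodin}, and is also used as background in \cite{CZ}. Suppose that $\phi_j\psi_k\in L^1(\R)$ and $\int_\R\phi_j\psi_k\,\dv x=\delta_{jk}$ for $j,k=1,\ldots,N$. Put $K(x,y)=\sum_{j=1}^N\psi_j(x)\phi_j(y)$. Then, for $0\le n\le N$,
\begin{equation}\label{standard}
\int_{\R^{N-n}}\det[\phi_j(x_k)]_{j,k=1}^N\det[\psi_j(x_k)]_{j,k=1}^N\,\dv x_{n+1}\cdots\dv x_N=(N-n)!\,\det[K(x_m,x_k)]_{m,k=1}^n,
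\end{equation}
where the empty determinant is $1$.

To see this, expand the integrand as
\[
\sum_{\sigma,\pi\in S_N}\sgn(\pi)\prod_{k=1}^N\psi_{\sigma(k)}(x_k)\,\phi_{\sigma(\pi(k))}(x_k).
\]
Each term is integrable, and only those in which $\pi$ fixes $n+1,\ldots,N$ survive the integration. Summing over these $\pi$ leaves
\[
\sum_{\sigma\in S_N}\det[\psi_{\sigma(m)}(x_m)\phi_{\sigma(m)}(x_k)]_{m,k=1}^n
=(N-n)!\sum_{j_1,\ldots,j_n=1}^N\det[\psi_{j_m}(x_m)\phi_{j_m}(x_k)]_{m,k=1}^n,
\]
since a repeated index makes two rows proportional. By linearity in each row, the last sum is $\det[K(x_m,x_k)]_{m,k=1}^n$.

\end{document}
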